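\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kan}{Kan}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\swt}{swt}
\DeclareMathOperator{\jwt}{jwt}
\newcommand{\dd}{\partial}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NO}{\mathbb N_0}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\JJ}{\mathbf J}
\newcommand{\KK}{\mathbf K}
\renewcommand{\AA}{\mathbf A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

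\begin{document}
\title[Short proofs for fractal nil graded superalgebras]
{Short proofs for the fractal nil graded superalgebras of Petrogradsky and Shestakov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16P90, 16N40, 17B50, 17B63, 17B66, 17B70, 17C70}
\keywords{Lie superalgebras, Poisson superalgebras, Jordan superalgebras, nil-algebras, graded algebras, just infinite algebras, growth}

\begin{abstract}
The periodic groups of Grigorchuk and Gupta--Sidki have counterparts among restricted Lie algebras and, in every characteristic, among Lie superalgebras. Petrogradsky and Shestakov carried the analogy further. From a 3-generated Lie superalgebra $\mathbf Q$ they built an associative superalgebra $\mathbf A$, a Poisson superalgebra $\mathbf P$, and Jordan superalgebras $\mathbf J$, $\mathbf K$, and they determined the bases, gradings, growth, and nil properties of all five.

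We give a shorter, self-contained proof of their theorem, over the same fields and with the same constants. The 24 exceptional monomials missing from the basis of $\mathbf Q$ turn out to be those of negative degree in the first generator, which removes the main case analysis. Two commutators reduce any nonzero element of an ideal to a monomial, so $\mathbf Q$ is just infinite. Even elements are nilpotent because they increase a bounded function on Grassmann monomials. We treat $\mathbf P$ as an algebra of symbols, so no completion or deformed operators are needed.
\end{abstract}
\maketitle

Section~1 describes earlier work and what we take from it, and Section~2 fixes terminology. The five superalgebras and the theorem are presented in Section~3. The remaining sections contain the proof.

\section{Introduction: Analogues of the Grigorchuk group}

\subsection{Periodic groups and nil restricted Lie algebras}
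Grigorchuk~\cite{Gri} and Gupta and Sidki~\cite{GuSi} defined finitely generated infinite $p$-groups by simple recursions. Petrogradsky~\cite{Pe06} found a Lie counterpart in characteristic~2, the Fibonacci restricted Lie algebra. It is generated by two recursively defined derivations, grows polynomially, and has a nil $p$-mapping. Shestakov and Zelmanov~\cite{ShZe} obtained examples for all primes, and Bartholdi~\cite{Bar} placed them in a general theory of self-similar Lie algebras.

\subsection{Characteristic zero and Lie superalgebras}
In characteristic zero there is an obstruction.

\begin{Theorem}[Martinez and Zelmanov~\cite{MaZe}]\label{TMZ}
A Lie algebra of characteristic zero, graded by an abelian group, is locally nilpotent if its components have uniformly bounded dimensions and consist of $\ad$-nilpotent elements.
\end{Theorem}

Petrogradsky~\cite{Pe16} showed that this fails for Lie superalgebras. A just infinite counterexample of linear growth is due to de Morais Costa and Petrogradsky~\cite{CoPe}.

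\subsection{Poisson and Jordan superalgebras}
Petrogradsky and Shestakov~\cite{PeSh} constructed one more counterexample $\QQ$ and derived from it associative, Poisson, and Jordan superalgebras. One of these shows that Zelmanov's Jordan version of Theorem~\ref{TMZ}, reported in~\cite{PeSh}, also fails for superalgebras. Their main result is the list of properties in~\cite[Section~3]{PeSh}, which is Theorem~\ref{Tmain} below. We know of no other proof of it.

\subsection{Comparison with the original proof}
The main simplifications are these.
\begin{itemize}
\item The basis theorem of~\cite{PeSh} rests on a case-by-case check that 24 ``false'' monomials never occur in a product. We observe that they have degree $-1$ in one generator, so there is nothing to check.
\item In~\cite{PeSh}, just infiniteness is proved by induction on the number of terms of an element, using the fine grading and estimates on weights. We use two explicit commutators. The device is familiar from branch groups and branched Lie algebras, see~\cite{Bar}.
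\item For the $\ad$-nilpotency of even and odd elements, \cite{PeSh} refers to proofs for other algebras in~\cite{Pe16,CoPe}. We give a direct argument of a few lines, a weighted variant of the counting of letters in~\cite[Lemma~5]{ShZe}.
\item The standard calculus of symbols and the Rees algebra replace the completed Poisson superalgebra and the deformed operators of~\cite{PeSh}.
\end{itemize}

Several ingredients are borrowed, and we reprove them. From~\cite{PeSh} come the constructions, the weights and their estimates, the commutators that produce the basis, and the parity idea behind the fine grading, which we recast as a digit expansion. For the $2$-mapping we use the argument that Petrogradsky~\cite[Theorem~17]{Pe24} later gave for the Fibonacci algebra. Splitting an algebra by a plane goes back to~\cite{PeSh09,PeShZe}. The elementary properties of $\KK$ follow~\cite{She99,PeSh,PeShJ}. The only results quoted without proof are the general facts on Kantor doubles in Theorem~\ref{TKantor}, which~\cite{PeSh} quotes too.

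\section{Basic definitions: superalgebras, symbols, growth}

\subsection{Lie and associative superalgebras}
The ground field is $K$, and $\NO=\{0,1,\dots\}$. We write $|a|$ for the parity of $a$ and put $[a,b]=ab-(-1)^{|a||b|}ba$. For a set $X$ of odd operators, $\Alg(X)$ is the associative algebra without unit that they generate. The Lie superalgebra $\Lie(X)$ is the least subspace that contains $X$ and is closed under brackets and under squares of odd elements. Ideals are closed under such squares as well; this matters only if $\ch K=2$.

An infinite dimensional algebra is {\em just infinite} if all its nonzero ideals have finite codimension. It is {\em hereditary just infinite} if all its ideals of finite codimension are just infinite.

\subsection{Poisson superalgebras of symbols}\label{SSsymbols}
A {\em Poisson superalgebra} is a unital supercommutative associative superalgebra with a Lie superbracket $\{\ ,\ \}$ obeying the Leibniz rule. Let $D^0\subset D^1\subset\cdots$ be a filtration of a unital associative superalgebra $D$, and suppose that $\gr D=\bigoplus_m D^m/D^{m-1}$ is a Grassmann algebra on odd generators. The class of $a\in D^m$ in $D^m/D^{m-1}$ is its {\em symbol}. Since $[D^m,D^n]\subset D^{m+n-1}$, the commutator induces a Poisson bracket on $\gr D$.

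If $\ch K=2$, odd elements also have formal squares. For the symbol of an odd $b\in D^m$, this is the class of $b^2$ in $D^{2m-1}/D^{2m-2}$. Expanding $(b+c)^2$ and $(ab)^2$ in $D$ gives, for even $a$ and odd $b,c$ in $\gr D$,
\begin{equation}\label{formal}
(b+c)^{[2]}=b^{[2]}+c^{[2]}+\{b,c\},\qquad (ab)^{[2]}=a^2b^{[2]}+ab\{a,b\},
\end{equation}
where the first rule serves as the definition for sums of symbols of different degrees.

An {\em algebraic quantization} of a Poisson superalgebra $P$ is an associative $K[t]$-superalgebra structure $*$ on $P[t]$ such that, for $a,b\in P$,
\[
a*b\equiv ab \pmod t,\qquad a*b-(-1)^{|a||b|}b*a\equiv t\{a,b\}\pmod{t^2}.
\]

\subsection{Jordan superalgebras}
Let $\ch K\ne2$. The {\em Kantor double} of a Poisson superalgebra $P$ is $\Kan(P)=P\oplus\bar P$, where $\bar P$ is a copy of $P$ with reversed parity and
\[
a\bullet b=ab,\qquad a\bullet\bar b=\overline{ab},\qquad
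\bar a\bullet b=(-1)^{|b|}\overline{ab},\qquad \bar a\bullet\bar b=(-1)^{|b|}\{a,b\}.
\]
A Jordan superalgebra is {\em special} if it embeds in an associative superalgebra with the product $\frac12(ab+(-1)^{|a||b|}ba)$. Quotients of special superalgebras are {\em weakly special}.

\begin{Theorem}\label{TKantor}
For every Poisson superalgebra $P$, the double $\Kan(P)$ is a Jordan superalgebra~\cite{Kan}. It is weakly special~\cite{She93,Sko}, and it is special only if $\{P,\{P,P\}\}=0$~\cite{She93}.
\end{Theorem}

\subsection{Growth}
For a finitely generated algebra, let $\gamma(m)$ be the dimension of the span of the products of degree at most $m$ in the generators. We write $\gamma(m)\asymp m^d$ if $\gamma(m)/m^d$ stays between two positive constants. In that case the upper and lower Gelfand--Kirillov dimensions both equal $d$.

\section{Main results: five superalgebras and their properties}

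Let $\Lambda$ be the Grassmann algebra on $x_0,x_1,\dots$, acting on itself by left multiplication, and let $\dd_i$ be the odd derivation with $\dd_i(x_j)=\delta_{ij}$. The {\em pivot elements} are the odd derivations
\begin{equation}\label{pivot}
v_i=\dd_i+x_ix_{i+1}\bigl(\dd_{i+3}+x_{i+3}x_{i+4}(\dd_{i+6}+\cdots)\bigr)=\dd_i+x_ix_{i+1}v_{i+3},\qquad i\ge0.
\end{equation}
Let $D\subset\End\Lambda$ be the unital algebra generated by all $x_i$ and $v_i$. Let $D^m$ be the span of the words in these letters with at most $m$ pivot factors. Lemma~\ref{Lnormal} will show that $\gr D$ is the Grassmann algebra on the $x_i$ and the symbols $V_i$ of the $v_i$. Put
\[
\QQ=\Lie(v_0,v_1,v_2),\qquad \AA=\Alg(v_0,v_1,v_2),
\]
and let $\PP\subset\gr D$ be the Poisson subalgebra generated by $V_0,V_1,V_2$. For $\ch K\ne2$ put
\[
\JJ=\Kan(\PP),\qquad \KK=\Kan(\langle1\rangle\oplus\QQ),
\]
where $\langle1\rangle\oplus\QQ$ has the bracket of $\QQ$ and the product $\QQ\cdot\QQ=0$. By $\PP^o$, $\JJ^o$, $\KK^o$ we denote the corresponding algebras without unit, that is, the sums of the components of positive degree in the gradings of~(ii) below.

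Let $\Lambda_n$ be the Grassmann algebra on $x_0,\dots,x_n$, with $\Lambda_n=K$ for $n<0$. The {\em quasi-standard monomials of length $n$} are
\[
fv_n,\quad f\in\Lambda_{n-3}\quad\text{(first type)};\qquad
fx_{n-2}v_n,\quad f\in\Lambda_{n-5},\ n\ge2\quad\text{(second type)},
\]
where $f$ is a monomial. The following 24 of them are {\em false}; a star marks an optional letter:
\begin{equation}\label{false}
\begin{gathered}
x_0x_1^*v_4,\qquad x_0x_1^*x_2^*x_3x_4^*v_7,\\
x_0v_2,\qquad x_0x_3v_5,\qquad x_0x_1^*x_2^*x_5v_7,\qquad x_0x_1^*x_2^*x_3x_4^*x_5x_8v_{10}.
\end{gathered}
\end{equation}
The others are {\em standard}. A {\em normal monomial} is a finite product
\[
x^\a v^\b=x_0^{\a_0}x_1^{\a_1}\cdots v_0^{\b_0}v_1^{\b_1}\cdots,\qquad \a_i,\b_i\in\{0,1\}.
\]
We call it {\em admissible of length $n$} if it equals $\pm f_1\cdots f_mv_{n_1}\cdots v_{n_m}$ for some standard monomials $f_jv_{n_j}$ with $n_1<\dots<n_m=n$. Lemma~\ref{Lexplicit} restates this in terms of $\a$ and $\b$.

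Let $\lambda\approx1.52138$ be the real root and $\mu$ a nonreal root of $t^3-t-2$. Then $\lambda|\mu|^2=2$ and $|\mu|\approx1.14656$. Put $\sigma=\log_{|\mu|}\lambda\approx3.068$. The {\em twisted coordinates} of a point $X$ of $\R^3$ or $\R^4$ are given by
\[
Y_1=X_1+\lambda X_2+\lambda^2X_3,\qquad Y_2+iY_3=X_1+\mu X_2+\mu^2X_3,
\]
and, in $\R^4$, by $Y_4=2(X_1+X_2+X_3)-X_4$. Let $\Pi_c$ be the ``almost cubic paraboloid''
\[
Y_1>0,\qquad \sqrt{Y_2^2+Y_3^2}<c\,Y_1^{1/\sigma}.
\]

\begin{Theorem}[Petrogradsky and Shestakov~\cite{PeSh}]\label{Tmain}
Let $K$ be any field, with $\ch K\ne2$ in the statements on $\JJ$ and $\KK$.
\begin{enumerate}
\item If $\ch K\ne2$, the standard monomials form a basis of $\QQ$. If $\ch K=2$, those of the first type and the squares $v_n^2$ form a basis, and $\QQ$ is the restricted Lie algebra generated by $v_0,v_1,v_2$.
\item $\QQ$, $\AA$, $\PP$ are $\NO^3$-graded by multidegree in the generators. The unital superalgebra $\JJ$ is generated by $V_0,V_1,V_2,\bar1$, it has $\KK$ as a quotient, and both are $\NO^4$-graded by multidegree. The components of $\QQ$ and $\KK$ have dimension at most one, so their gradings are fine.
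\item $\QQ$ and $\KK$ are just infinite, and neither is hereditary just infinite.
\item The admissible monomials form a basis of $\AA$. If $\ch K\ne2$, their symbols and $1$ form a basis of $\PP$, the filtration by powers of $\QQ$ gives $\gr(\langle1\rangle\oplus\AA)\cong\PP$, and $\PP$ has an algebraic quantization. If $\ch K=2$, a proper subset of these elements is a basis of $\PP$.
\item Apart from $1$ and $\bar1$, the monomials of $\QQ$, $\KK$ have multidegrees in $\Pi_{14}$, and those of $\AA$, $\PP$, $\JJ$ in $\Pi_{16}$. They also satisfy $1\le Y_4\le2$ for $\KK$, and $1\le Y_4<12+2\log_\lambda Y_1$ for $\JJ$. The monomials of $\QQ$ occupy a positive proportion of the lattice points of $\Pi_{14}\subset\R^3$.
\item $\gamma(m)\asymp m^{\log_\lambda2}$ for $\QQ$, $\KK$, and $\gamma(m)\asymp m^{2\log_\lambda2}$ for $\AA$, $\PP$, $\JJ$. Here $\log_\lambda2\approx1.652$.
\item $\JJ$ and $\KK$ are weakly special, and neither is special.
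\item $\ad a$ is nilpotent for every even or odd $a\in\QQ$. If $\ch K=2$, the $2$-mapping of $\QQ$ is nil. The algebra $\KK^o$ is solvable of length $3$ and nil of bounded degree: $(a^2)^2=0$ for all $a\in\KK^o$, and $a^2\bullet a=0$ if $a$ is even or odd.
\item Each of $\QQ$, $\AA$, $\PP^o$, $\JJ^o$, $\KK^o$ has continuum many decompositions into a direct sum of two locally nilpotent subalgebras.
\item All five superalgebras are fractal: each contains an infinite strictly descending chain of copies of itself.
\end{enumerate}
\end{Theorem}

Being finitely generated and infinite dimensional, $\QQ$ and $\KK^o$ are not locally nilpotent. So, by (ii) and (viii), Theorem~\ref{TMZ} fails for Lie and for Jordan superalgebras. The list in~\cite{PeSh} also mentions a computer table of dimensions, a conjecture on self-similarity, and the possible use of the constructions elsewhere. We do not regard these as part of the theorem.

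\begin{Remark}
In~\cite{PeSh}, $V_i$ is the series~\eqref{pivot} with each $\dd_j$ replaced by a Grassmann variable $y_j$, where $\{y_j,x_k\}=\delta_{jk}$. This gives the same $\PP$. Indeed, the products $x^\a V^\b$ of these series have distinct lowest terms $x^\a y^\b$, so the $x_i$ and $V_i$ again generate a Grassmann algebra freely. Their brackets agree with ours, since the bracket of expressions of degree at most one in the $y_j$ is the commutator of the corresponding operators.
\end{Remark}

\begin{Remark}
The nillity of $\KK^o$ is written as $a^6=0$ in~\cite{PeSh}. Powers of an element of mixed parity depend on the bracketing, and this must be read as $(a^2)^3=0$: the left-normed sixth power of $\bar1+x_3v_6+\bar v_0$ is $-2\,\overline{x_1v_6}\ne0$. In (viii) we use the sharper form $(a^2)^2=0$ that the same authors give in~\cite[Lemma~2.1]{PeShJ}.
\end{Remark}

\section{Multiplication rules and $\Z^3$-gradation}\label{Srules}

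By~\eqref{pivot},
\begin{equation}\label{action}
v_n(\Lambda_{n-1})=0,\qquad v_n(x_n)=1,\qquad v_n(x_k)\in\Lambda_{k-2}\quad\text{for all }k.
\end{equation}
Hence, for $n\le m$ and monomials $f\in\Lambda_{n-1}$, $g\in\Lambda$,
\begin{equation}\label{bracket}
[fv_n,gv_m]=fv_n(g)\,v_m\pm fg\,[v_n,v_m].
\end{equation}

\begin{Lemma}\label{Lrules}
We have $x_i[v_i,v_j]=0$ for $j>i$, and
\begin{gather*}
v_i^2=x_{i+1}v_{i+3},\qquad [v_i,v_{i+1}]=-x_iv_{i+3},\qquad [v_i,v_{i+2}]=-x_ix_{i+1}x_{i+2}v_{i+5},\\
[v_i,v_j]=x_ix_{i+1}[v_{i+3},v_j]\quad\text{for }j\ge i+2.
\end{gather*}
\end{Lemma}
\begin{proof}
Both $\dd_i$ and $x_ix_{i+1}v_{i+3}$ have square zero, so $v_i^2$ is their bracket $x_{i+1}v_{i+3}$. For $j>i$ the operator $v_j$ anticommutes with $x_i$ and $\dd_i$, so
\[
[v_i,v_j]=-\delta_{j,i+1}\,x_iv_{i+3}+x_ix_{i+1}[v_{i+3},v_j].
\]
This gives the first and the last claims. For $j=i+1$ the second summand vanishes by the first claim, and the case $j=i+2$ follows.
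\end{proof}

In particular, letters can be deleted. Let $f\in\Lambda_{n-1}$ be a monomial containing $x_i$. Then $f[v_i,v_n]=0$, and $v_i(f)=\dd_i(f)$ because $v_{i+3}(f)$ is divisible by $x_i$. Thus
\begin{equation}\label{delete}
[v_i,fv_n]=\dd_i(f)\,v_n.
\end{equation}
For example, $[v_i,[v_i,v_{i+1}]]=-v_{i+3}$, so all pivot elements lie in $\QQ$.

\begin{Lemma}\label{Lnormal}
The normal monomials with at most $m$ pivot factors form a basis of $D^m$, and $\gr D$ is the Grassmann algebra on the $x_i$ and $V_i$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{Lrules} and the equality $[v_i,x_k]=v_i(x_k)$, all letters anticommute and have square zero modulo words with fewer pivot factors. It remains to prove independence. Order the tuples $\b$ by the value of $\sum2^i\b_i$. In a product $v^{\b'}$ the factor with the largest index acts first. So~\eqref{action} gives $v^\b(x^\b)=\pm1$, and $v^{\b'}(x^\b)=0$ for $\b'>\b$. A sum $\sum f_{\b'}v^{\b'}$, $f_{\b'}\in\Lambda$, whose first nonzero coefficient is $f_\b$ therefore sends $x^\b$ to $\pm f_\b\ne0$.
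\end{proof}

Grade $\Lambda$ by the additive group $\Z[\lambda]$, giving $x_i$ the {\em weight} $\wt x_i=-\lambda^i$. Since
\begin{equation}\label{recur}
\lambda^i=\lambda^{i+3}-\lambda^{i+1}-\lambda^i,
\end{equation}
the operator $v_i$ is homogeneous of weight $\lambda^i$. So $D$ and $\gr D$ are graded by weight. The polynomial $t^3-t-2$ is irreducible over the rationals, so a weight is uniquely written as $X_1+X_2\lambda+X_3\lambda^2$. We call $(X_1,X_2,X_3)\in\Z^3$ the {\em multidegree}. The multidegrees of $v_0,v_1,v_2$ are the unit vectors, so $\QQ$, $\AA$, $\PP$ are $\NO^3$-graded by multidegree in the generators. Replacing $\lambda$ by $\mu$ gives the {\em superweight} $\swt$. Thus $\wt=Y_1$ and $\swt=Y_2+iY_3$.

\begin{Corollary}
Claim {\rm(x)} of Theorem~\ref{Tmain} holds.
\end{Corollary}
\begin{proof}
The rules that reduce words to normal form are invariant under the shift $x_i\mapsto x_{i+1}$, $v_i\mapsto v_{i+1}$. So the shift defines injective endomorphisms of $D$ and $\gr D$. As $v_3\in\QQ$, they preserve $\QQ$, $\AA$, $\PP$, and they extend to the Kantor doubles. In each case the image misses $v_0$ or $V_0$. Now iterate.
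\end{proof}

\section{Monomial basis of $\QQ$}

\begin{Lemma}\label{Lclosed}
Let $u=fv_n$ and $w=gv_m$ be quasi-standard monomials, of either type. Then $u(g)v_m$ and $[u,w]$ are linear combinations of quasi-standard monomials, and so is $uw$ if $n=m$. If $\ch K=2$ and $u,w$ are of the first type, then $[u,w]$ involves the first type only.
\end{Lemma}
\begin{proof}
Since $f\in\Lambda_{n-2}$, formulas~\eqref{action} give
\begin{equation}\label{lower}
u(x_k)\in\Lambda_{k-2}\quad\text{for all }k.
\end{equation}
So each term of $u(g)v_m$ arises from $w$ by replacing a letter $x_k$ with a monomial of $\Lambda_{k-2}$. A nonzero result is of the first type if $k=m-2$, and of the same type as $w$ otherwise.

For the bracket we may assume $n\le m$ and use~\eqref{bracket}. Apply the last rule of Lemma~\ref{Lrules} until the two indices differ by at most $2$. This shows that $fg[v_n,v_m]$ is an element of $\Lambda_{m-2}$ times one of
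\[
2x_{m+1}v_{m+3},\qquad x_{m-1}v_{m+2},\qquad x_{m-2}x_{m-1}x_mv_{m+3}.
\]
We get the second type in the first case, and the first type in the other two. Finally, $uw=\pm fgx_{m+1}v_{m+3}$ if $n=m$.
\end{proof}

\begin{Lemma}\label{Lgen}
Let $w$ be a standard monomial of length $n$.
\begin{enumerate}
\item If $w$ is of the first type, it is, up to sign, an iterated bracket of $v_0,v_1,v_2$.
\item If $w$ is of the second type, then $w=\pm u'u''$ and $2w=\pm[u',u'']$, where $u'$ is a standard monomial of the first type of length $n-3$, and $u''\in\QQ$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Use induction on $n$, the cases $n\le2$ being trivial. By~\eqref{delete}, we need only the monomials whose sets of letters are maximal. Write $x_{[i,j]}=x_ix_{i+1}\cdots x_j$. Up to sign, these monomials are
\begin{gather*}
x_{[0,n-3]}v_n=[v_{n-5},x_{[0,n-6]}v_{n-3}]\qquad(n\ge5,\ n\ne7,10),\\
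x_0v_3=[v_0,v_1],\qquad x_1v_4=[v_1,v_2],\qquad x_{[1,4]}v_7=[v_2,x_1v_4],\\
x_{[0,2]}x_4v_7=[v_4,x_{[0,2]}v_5],\qquad x_{[0,7]}v_{10}=[x_0v_5,x_{[1,4]}v_7].
\end{gather*}

(ii) Here $n\ge3$ and $w=fv_{n-3}^2$ with $f\in\Lambda_{n-5}$. For any splitting $f=\pm f'f''$, the elements $u'=f'v_{n-3}$ and $u''=f''v_{n-3}$ satisfy both equalities. The case $f=1$ is clear. Otherwise $n\ge6$. Take $f''=x_{n-5}$ if $f$ contains this letter, and let $f''$ be the first letter of $f$ if not. Then $u'$ is of the first type, and $u''$ either equals $v_{n-6}^2$ or is of the first type. A factor of the first type could be false only for $n=7$ or $n=10$. For $n=7$, the monomial $f$ lacks $x_0$. For $n=10$, if $f$ contains both $x_0$ and $x_3$, then it lacks $x_5$, so $f''=x_0$ and the two letters are separated. Now apply (i).
\end{proof}

The next observation accounts for the list~\eqref{false}.

\begin{Lemma}\label{Lfalse}
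A quasi-standard monomial is standard if and only if its multidegree lies in $\NO^3$. Hence Lemma~\ref{Lclosed} remains true with ``standard'' in place of ``quasi-standard'' throughout.
\end{Lemma}
\begin{proof}
By Lemma~\ref{Lgen}, standard monomials lie in $\AA$, so their multidegrees lie in $\NO^3$. Let $c_i$ be the first coordinate of the multidegree of $v_i$; for $x_i$ it is $-c_i$. By~\eqref{recur}, $c_{i+3}=c_{i+1}+2c_i$, whence
\[
(c_0,c_1,\dots,c_{10})=(1,0,0,2,0,2,4,2,8,10,12).
\]
The starred letters in~\eqref{false} contribute $0$, and the six families have first coordinates
\[
0-1,\qquad 2-1-2,\qquad 0-1,\qquad 2-1-2,\qquad 2-1-2,\qquad 12-1-2-2-8.
\]
All are equal to $-1$. The last claim follows because multidegrees add under each operation of Lemma~\ref{Lclosed}.
\end{proof}

\begin{Theorem}
Claim {\rm(i)} of Theorem~\ref{Tmain} holds.
\end{Theorem}
\begin{proof}
The standard monomials are independent by Lemma~\ref{Lnormal}. If $\ch K\ne2$, they lie in $\QQ$ by Lemma~\ref{Lgen} and span a subalgebra by Lemma~\ref{Lfalse}.

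If $\ch K=2$, the same lemmas show that those of the first type span the Lie algebra generated by $v_0,v_1,v_2$ under the bracket alone. After adding the $v_n^2$, the span is still closed under brackets, because $\ad(v_n^2)=(\ad v_n)^2$. It is closed under all squares, because $(a+b)^2=a^2+b^2+[a,b]$ and $(fv_n)^2=0$ for every standard monomial with $f\ne1$.
\end{proof}

\section{$\QQ$ is finely graded and just infinite}

\begin{Theorem}\label{Tfine}
Distinct quasi-standard monomials have distinct weights.
\end{Theorem}
\begin{proof}
To $w=fv_n$ assign the set $S$ that consists of the indices of the letters of $f$ and all numbers $n+3k$, $n+3k+1$ with $k\ge0$. Iterating~\eqref{recur}, we get in the ring $\Z[\lambda]$
\[
-\wt w\equiv\sum_{i\in S,\ i<N}\lambda^i\pmod{\lambda^N}\qquad\text{for all }N.
\]
As $\Z[\lambda]/(\lambda)\cong\Z/2\Z$, the digits $0,1$ of such an expansion are determined one after another. So $\wt w$ determines $S$. Suppose that $gv_m$, $m\ge n$, has the same set. Then $m\equiv n\pmod3$. If $m>n$, then $g$ contains $x_{m-3}x_{m-2}$, which neither type allows. Hence $m=n$ and $g=f$.
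\end{proof}

\begin{Theorem}\label{Tji}
We have $[a,\QQ]\ne0$ for $0\ne a\in\QQ$. Let $I\subset\QQ$ be a nonzero subspace such that $[I,\QQ]\subset I$, closed under squares of odd elements if $\ch K=2$. Then $I$ has finite codimension. In particular, $\QQ$ is just infinite.
\end{Theorem}
\begin{proof}
Write $a=\sum_{i=n}^Nf_iv_i$ with $f_i\in\Lambda_{i-2}$ and $f_n\ne0$. Take any $m\ge N+8$ and put $g=x_nx_{n+1}\cdots x_{m-3}$. Then $gv_m\in\QQ$, and $g[v_i,v_m]=0$ for $n\le i\le N$. By~\eqref{bracket},
\[
[a,gv_m]=hv_m,\qquad h=a(g)\in\Lambda_{m-3}.
\]
Here $h\ne0$, since $h\equiv f_nx_{n+1}\cdots x_{m-3}$ modulo $x_n$. This proves the first claim.

Choose a monomial of least degree in $h$, and let $f$ be the product of the letters among $x_0,\dots,x_{m-1}$ that it lacks. Then $f$ annihilates all other monomials of $h$, and $fv_{m+2}\in\QQ$. By Lemma~\ref{Lrules},
\[
[hv_m,fv_{m+2}]=c\,x_0x_1\cdots x_{m+2}\,v_{m+5},\qquad 0\ne c\in K.
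\]
Now let $a\in I$. Deleting letters by~\eqref{delete}, we see that $I$ contains all sufficiently long monomials of the first type. It contains all sufficiently long basis monomials of the second type as well: use Lemma~\ref{Lgen}(ii) if $\ch K\ne2$, and squares of pivot elements if $\ch K=2$.
\end{proof}

\begin{Lemma}\label{Lhji}
$\QQ$ is not hereditary just infinite.
\end{Lemma}
\begin{proof}
Since $a(x_0)\in K$ for all $a\in\QQ$, the subspace $M=\{a\in\QQ\mid a(x_0)=0\}$ is an ideal of codimension one. Its elements supercommute with $x_0$. So the basis monomials containing $x_0$ span an ideal $M'$ of $M$. It contains $x_0v_3$, and $v_1,v_2,\dots$ are independent modulo $M'$.
\end{proof}

\section{Bases of $\AA$ and $\PP$, quantization}

Taking symbols embeds $\QQ$ in $D^1/D^0$, and we identify $\QQ$ with its image. Let $\PP_m\subset D^m/D^{m-1}$ be the span of the $m$-fold products of elements of $\QQ$. By the Leibniz rule, and by~\eqref{formal} if $\ch K=2$, the sum of these spaces is a Poisson subalgebra. Thus
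\begin{equation}\label{Pm}
\PP=\bigoplus_{m\ge0}\PP_m,\qquad \PP_0=\langle1\rangle,\qquad\PP_1=\QQ,\qquad\{\PP_m,\PP_n\}\subset\PP_{m+n-1}.
\end{equation}

\begin{Theorem}
Claim {\rm(iv)} of Theorem~\ref{Tmain} holds.
\end{Theorem}
\begin{proof}
Let $F^m\subset D^m$ be spanned by the products of at most $m$ standard monomials, with $F^0=\langle1\rangle$. By Lemma~\ref{Lgen}, this is a filtration of $\langle1\rangle\oplus\AA$. For standard monomials $w_j=f_jv_{n_j}$ put
\[
N(w_1,\dots,w_m)=f_1\cdots f_m\,v_{n_1}\cdots v_{n_m},
\]
and extend $N$ multilinearly. Since $w_1$ is a derivation,
\[
w_1N(w_2,\dots,w_m)=\pm N(w_1,\dots,w_m)+\sum_{j=2}^m\pm N(w_2,\dots,w_1(f_j)v_{n_j},\dots,w_m).
\]
By Lemma~\ref{Lfalse} and induction, $w_1\cdots w_m\equiv\pm N(w_1,\dots,w_m)$ modulo $F^{m-1}$. The same lemma shows that, modulo $F^{m-1}$ and up to sign, the factors of $w_1\cdots w_m$ can be sorted by length, and that the product vanishes modulo $F^{m-1}$ if two lengths coincide. So $F^m$ is spanned by $1$ and the admissible monomials with at most $m$ pivot factors. They are independent by Lemma~\ref{Lnormal}.

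It follows that $F^m=(\langle1\rangle\oplus\AA)\cap D^m$. Therefore $\gr(\langle1\rangle\oplus\AA)$ is the Poisson subalgebra of $\gr D$ spanned by the products of symbols of standard monomials. If $\ch K\ne2$, this is $\PP$. If $\ch K=2$, then $\PP$ is spanned by some of these products, and $\PP_1=\QQ$ misses the symbol of $x_0x_4v_6$.

Finally, let $\ch K\ne2$. The $K[t]$-linear map $x^\a V^\b\mapsto t^{\sum\b_i}x^\a v^\b$ is a bijection of $\PP[t]$ onto the Rees algebra $\bigoplus_mt^mF^m\subset D[t]$. Transport the product to $\PP[t]$. The two conditions on a quantization are then the definitions of the product and the bracket of symbols.
\end{proof}

The next lemma is not used later. It recovers the explicit form of the basis in~\cite[Section~10]{PeSh}, where finitely many short monomials are likewise left to direct inspection. Exponents with negative indices are zero.

\begin{Lemma}\label{Lexplicit}
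An admissible monomial $x_0^{\a_0}\cdots x_{n-2}^{\a_{n-2}}v_0^{\b_0}\cdots v_{n-1}^{\b_{n-1}}v_n$ has either $\a_{n-2}=0$, or both $\a_{n-3}\le\b_{n-1}$ and $\a_{n-3}+\a_{n-4}\le\b_{n-1}+\b_{n-2}$. The converse holds if $n>10$ or $\a_0=0$.
\end{Lemma}
\begin{proof}
Let us distribute the letters $x_i$ among the pivot factors so as to form quasi-standard monomials. If $x_{n-2}$ is absent, then $v_n$ can take all letters. Otherwise $v_n$ must take $x_{n-2}$, and it can take all other letters except $x_{n-3}$ and $x_{n-4}$. The first of these can go only to $v_{n-1}$, the second only to $v_{n-1}$ or $v_{n-2}$, and $v_{n-1}$ cannot take both. This gives the inequalities. False monomials contain $x_0$ and have length at most $10$, so none arises in this distribution if $n>10$ or $\a_0=0$.
\end{proof}

\section{Weights, growth, and paraboloids for $\QQ$, $\AA$, and $\PP$}

\begin{Lemma}\label{Lest}
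An admissible monomial $w$ of length $n$ satisfies
\[
\lambda^{n-5}<\wt w<2\lambda^{n+1},\qquad |\swt w|<8|\mu|^n.
\]
If $w$ is standard, then $|\swt w|<7|\mu|^n$.
\end{Lemma}
\begin{proof}
Since $\lambda^{n-2}<\lambda^{n-3}+\lambda^{n-4}$, a standard monomial of length $n$ of either type has weight greater than
\[
\lambda^n-\sum_{-\infty<i\le n-3}\lambda^i=\lambda^{n-5}\Bigl(\lambda^5-\frac{\lambda^3}{\lambda-1}\Bigr)>1.3\,\lambda^{n-5}.
\]
The other standard monomials that make up $w$ only increase the weight. Also, $\wt w\le\sum_{i=0}^n\lambda^i<2\lambda^{n+1}$. Next, $\swt w=\sum_{i=0}^n(\b_i-\a_i)\mu^i$ has absolute value less than $|\mu|^n/(1-|\mu|^{-1})<7.83\,|\mu|^n$. For standard $w$ the term $i=n-1$ is absent, which saves $|\mu|^{n-1}>0.87\,|\mu|^n$.
\end{proof}

\begin{Theorem}\label{Tgrowth}
Claims {\rm(v)} and {\rm(vi)} of Theorem~\ref{Tmain} hold for $\QQ$, $\AA$, and $\PP$.
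\end{Theorem}
\begin{proof}
By Lemma~\ref{Lest}, $|\mu|^{n-5}=(\lambda^{n-5})^{1/\sigma}<Y_1^{1/\sigma}$. Since $|\mu|^5<2$, we get $|\mu|^n<2Y_1^{1/\sigma}$, and the bounds on $\swt$ give $\Pi_{14}$ and $\Pi_{16}$.

For $n\ge8$, the number of basis monomials of length $n$ in $\QQ$ is between $2^{n-2}$ and $2^{n-1}$. In $\AA$ and $\PP$ it is between $2^{2n-2}$ and $2^{2n-1}$, since a monomial of the first type can be combined with any set of shorter pivot elements. The total degree $d$ of such a monomial satisfies $d\le\wt w\le\lambda^2d$, so $d\asymp\lambda^n$. Hence $\gamma(m)\asymp2^{\log_\lambda m}$ for $\QQ$, and $\gamma(m)\asymp4^{\log_\lambda m}$ for $\AA$ and $\PP$.

The part $Y_1\le m$ of $\Pi_{14}$ lies in a cylinder of height $m$ and radius $14m^{1/\sigma}$. So it has $O(m^{1+2/\sigma})$ lattice points, and $1+2/\sigma=\log_\lambda(\lambda|\mu|^2)=\log_\lambda2$. It contains $\asymp m^{\log_\lambda2}$ monomials of $\QQ$, at distinct points by Theorem~\ref{Tfine}.
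\end{proof}

\section{Jordan superalgebras $\JJ$ and $\KK$}

In this section $\ch K\ne2$. The only nonzero products in $\KK^o=\langle\bar1\rangle\oplus\QQ\oplus\bar\QQ$ are
\begin{equation}\label{Kprod}
u\bullet\bar1=(-1)^{|u|}\,\bar1\bullet u=\bar u,\qquad \bar u\bullet\bar w=(-1)^{|w|}[u,w],\qquad u,w\in\QQ.
\end{equation}

\begin{Theorem}
Claims {\rm(ii)}, {\rm(v)}, {\rm(vi)}, {\rm(vii)} of Theorem~\ref{Tmain} hold for $\JJ$ and $\KK$.
\end{Theorem}
\begin{proof}
By~\eqref{Pm}, $\bigoplus_{m\ge2}\PP_m$ is a Poisson ideal with quotient $\langle1\rangle\oplus\QQ$. So $\KK$ is a quotient of $\JJ$. The equalities $ab=a\bullet b$, $\bar a=a\bullet\bar1$, and $\{a,b\}=\pm\bar a\bullet\bar b$ show that $V_0,V_1,V_2,\bar1$ generate $\JJ$.

Give $\bar a$ the same $X_1,X_2,X_3$ as $a$, and put $d=X_1+X_2+X_3$. Define the {\em Jordan weight} by $\jwt=2m$ on $\PP_m$ and $\jwt=2m-1$ on $\bar\PP_m$. It is additive by~\eqref{Pm}. The additive function $X_4=2d-\jwt$ is $0$ on $V_0,V_1,V_2$ and $1$ on $\bar1$, so it is the degree in $\bar1$. This gives the $\NO^4$-gradings, with $Y_4=\jwt$. On $\bar1$, $1$, $\bar\QQ$, $\QQ$ the function $Y_4$ takes the values $-1$, $0$, $1$, $2$. So the components of $\KK$ are at most one-dimensional by Theorem~\ref{Tfine}.

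Let $w\ne1$ be a basis monomial of $\PP$ of length $n$. By Lemma~\ref{Lest}, both $w$ and $\bar w$ satisfy $1\le Y_4\le2(n+1)<12+2\log_\lambda Y_1$. Their total degrees $d+X_4=3d-Y_4$ lie between $d$ and $3d$. Now (v) and (vi) follow from Theorem~\ref{Tgrowth}.

Claim (vii) follows from Theorem~\ref{TKantor}, since $[v_0,[v_0,v_1]]=-v_3\ne0$.
\end{proof}

\begin{Theorem}
$\KK$ is just infinite and is not hereditary just infinite.
\end{Theorem}
\begin{proof}
Let an ideal $H$ contain $h=\a1+\b\bar1+u+\bar w\ne0$. According as the first nonzero summand of $h$ is the first, second, third, or fourth one, the element
\[
(h\bullet\bar1)\bullet v_0,\qquad h\bullet v_0,\qquad h\bullet\bar1,\qquad\text{or}\qquad h
\]
is a nonzero element $\bar z$ of $H\cap\bar\QQ$. Put $I=H\cap\QQ$. By Theorem~\ref{Tji}, $I\supset[z,\QQ]\ne0$. Also $\bar I=I\bullet\bar1\subset H$, so $[I,\QQ]=\bar I\bullet\bar\QQ\subset I$. By the same theorem, $H\supset I\oplus\bar I$ has finite codimension.

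Take $M'\subset M$ from Lemma~\ref{Lhji}. By~\eqref{Kprod}, $M\oplus\bar M$ is an ideal of finite codimension in $\KK$, and $M'\oplus\overline{M'}$ is a nonzero ideal of infinite codimension in it.
\end{proof}

\section{Nillity and sums of locally nilpotent subalgebras}

It remains to prove claims (viii) and (ix).

\begin{Theorem}
If $a\in\QQ$ is even or odd, then $a$ and $\ad a$ are nilpotent.
\end{Theorem}
\begin{proof}
Define the {\em size} of a monomial $x^\a\in\Lambda$ as $\sum2^{-i}\a_i$. All sizes lie in $[0,2)$. Let $a$ be even and involve monomials $fv_n$ of length at most $N$. Each $f$ is odd, so it contains a letter $x_j$ with $j<n$. Acting on a monomial of $\Lambda$, each term of $fv_n$ removes one letter $x_k$ with $k\ge n$ and inserts $x_j$, possibly with other letters. So it raises the size by at least $2^{-j}-2^{-n}\ge2^{-N}$. Hence $a^{2^{N+1}}=0$.

The operator $\ad a$ is the difference of the left and right multiplications by $a$, which commute and are nilpotent. If $a$ is odd, then $a^2\in\QQ$ is even and $(\ad a)^2=\ad(a^2)$.
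\end{proof}

\begin{Theorem}
If $\ch K=2$, then every $a\in\QQ$ is nilpotent.
\end{Theorem}
\begin{proof}
We argue as in~\cite[Theorem~17]{Pe24}. By~\eqref{lower}, if $b\in\QQ$ kills $\Lambda_{n-1}$, then the derivation $b^2\in\QQ$ kills $\Lambda_{n+1}$. So $a^{2^k}$ kills $\Lambda_{2k-1}$. By~\eqref{action}, all its monomials have length at least $2k$, hence weight greater than $\lambda^{2k-5}$. But these weights are at most $2^kC$, where $C$ is the largest weight occurring in $a$. Since $\lambda^2>2$, we get $a^{2^k}=0$ for large $k$.
\end{proof}

\begin{Lemma}
$\KK^o$ is solvable of length $3$. Every $a\in\KK^o$ satisfies $(a^2)^2=0$, and $a^2\bullet a=0$ if $a$ is even or odd.
\end{Lemma}
\begin{proof}
By~\eqref{Kprod}, the derived series is $\KK^o\supset[\QQ,\QQ]\oplus\bar\QQ\supset[\QQ,\QQ]\supset0$. Let $a=\b\bar1+u+\bar w$, and let $u_0$ be the even part of $u$. Then $a^2\in2\b\bar u_0+\QQ$, so $(a^2)^2=4\b^2[u_0,u_0]=0$. If $a$ is odd, then $a^2=0$. If $a$ is even, then $\b=0$ and $a^2\in\QQ$, so $a^2\bullet a=0$.
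\end{proof}

\begin{Theorem}
Let $B$ be one of $\QQ$, $\AA$, $\PP^o$, $\JJ^o$, $\KK^o$. There are continuum many decompositions $B=B_+\oplus B_-$ into locally nilpotent subalgebras.
\end{Theorem}
\begin{proof}
The superweight does not vanish on $\Z^3\setminus\{0\}$. So, for all but countably many $\theta\in[0,\pi)$, neither does the additive function $\ell=\operatorname{Re}(e^{-i\theta}\swt)$. Fix such a $\theta$. Let $B_+$ and $B_-$ be spanned by the basis monomials with $\ell\ge0$ and $\ell<0$, respectively. Both are subalgebras, and $\bar1$ is the only possible monomial with $\ell=0$.

Take finitely many monomials in one of them. Those other than $\bar1$ satisfy $|\ell|\ge\delta$ and $\wt\le C$ for some $\delta,C>0$. Consider a nonzero product of our monomials with $k$ factors other than $\bar1$. By claim (v),
\[
k\delta\le|\swt|\le16(kC)^{1/\sigma}.
\]
As $\sigma>1$, the number $k$ is bounded. In the Jordan cases the number of factors $\bar1$ is then bounded too, because $\jwt\bar1=-1$ and $\jwt\ge-1$ on nonzero products. So $B_+$ and $B_-$ are locally nilpotent.

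Finally, $\mu/|\mu|$ is not a root of unity. Otherwise $\mu^k=\bar\mu^k$ for some $k\ge1$, and a Galois automorphism taking $\mu$ to $\lambda$ would give $\lambda^k=|\mu|^k$, whereas $\lambda>|\mu|$. Hence the arguments of the numbers $\swt v_n=\mu^n$ are dense in the circle. For two different values of $\theta$, some pivot elements therefore keep their side and some change it, so the decompositions differ.
\end{proof}

This completes the proof of Theorem~\ref{Tmain}.

\end{document}
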